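\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\title{\bf Percolation of words with arbitrary long-range interactions in dimensions two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex of $\Z^d$, $d\geq2$, carries an independent letter $0$ or $1$, and each oriented edge $(u,u+x)$ is open independently with probability $p_x$. Edges longer than $K$ are deleted. We prove that the probability of seeing all words from the origin tends to $1$ as $K\to\infty$ if and only if $\sum_xp_x=\infty$ and the support of $(p_x)$ is not contained in a line through the origin. The probability of missing a word is then $\prod_{\|x\|\leq K}(1-qp_x)^{1+o(1)}$, where $q$ is the probability of the rarer letter. The same holds without orientation. This settles the two-dimensional case left open by Gomes, Lima and Silva, with bounds that are uniform in their connection probabilities. It also answers the truncation question for non-summable oriented percolation.
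\end{abstract}

\section{Introduction}

Percolation of words, as set up by Benjamini and Kesten \cite{BK}, asks which binary sequences can be read along the paths of a randomly labelled graph. Consider an infinite graph, possibly oriented, whose vertices carry independent letters $X(v)\in\{0,1\}$, equal to $1$ with probability $p\in(0,1)$. A \emph{word} is an element of
$$\Xi=\{0,1\}^{\N}.$$
The word $\xi$ is \emph{seen from} $v$ if some self-avoiding path $(v,v_1,v_2,\dots)$, respecting the orientation, has $X(v_i)=\xi_i$ for all $i\geq1$. Let $W_v$ be the set of these words. Site percolation concerns the single word $(1,1,\dots)$. The event $\{W_v=\Xi\}$ involves uncountably many words and is not monotone in the letters.

Benjamini and Kesten showed that, at $p=1/2$, some vertex of the hypercubic lattice sees every word when $d\geq40$. Kesten, Sidoravicius and Zhang \cite{KSZ} treated the square lattice with diagonals. Nolin, Tassion and Teixeira \cite{NTT} reached every $d\geq3$ and every $p$ strictly between $p_c$ and $1-p_c$. De Lima, Sanchis and Silva \cite{LSS} allowed any $p$ and any $d\geq2$, by adding all axis-parallel edges up to a large length.

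\subsection{The long-range setting}

A \emph{kernel} is a family $(p_x)_{x\in\Z^d\setminus\{0\}}$ of numbers in $[0,1]$. The \emph{mass} of a set $A$ is $\sum_{x\in A}p_x$. In the \emph{oriented model}, each edge $(u,u+x)$ is open with probability $p_x$, independently of the other edges and of the letters. Words are read along open edges. In the \emph{non-oriented model}, $p_x=p_{-x}$ and the edges are the pairs $\{u,u+x\}$. We write $\P$ for the joint law of edges and letters, and $\P^K$ for the law given by the truncated kernel $p_x\1\{\|x\|\leq K\}$. Under the condition
\begin{equation}\label{diverge}
\sum_xp_x=\infty,
\end{equation}
every word can be read greedily in the full model. The truncation question is whether edges of bounded length suffice.

Gomes, Lima and Silva \cite{GLS} studied the oriented model whose only nonzero probabilities are
\begin{equation}\label{gls}
p_{\mathbf e_1}=\dots=p_{\mathbf e_{d-1}}=\epsilon,\qquad p_{n\mathbf e_d}=p_n\quad(n\geq1).
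\end{equation}
They proved that \eqref{diverge} implies $\P^K(W_0=\Xi)\to1$ when $d\geq3$. In \cite{GLS2} they considered the non-oriented version with $d=2$. There they obtained positive probability under regularity conditions such as $p_n\geq1/(n\log n)$ for large $n$, and probability close to $1$ when $\limsup p_n>0$. They left the case of a general divergent series open.

The question is difficult even without letters. For non-oriented bond percolation it was posed in \cite{SSV,FL}. B\"aumler \cite{B} answered it for reflection-symmetric kernels in $d\geq3$, and Hartarsky, Severo and Teixeira \cite{HST} recently answered it for all $d\geq2$. For oriented bond percolation, van Enter, de Lima and Valesin \cite{ELV} treated a family of models in dimension at least three. For the planar model with steps $(n,1)$, the results we know of require $\limsup p_n>0$ \cite{AHLV} or $\sum p_n^2=\infty$ \cite{CL}.

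We answer the question for all words and all kernels, with or without orientation, and we find the exponential order of the probability of failure. Letters are a real obstacle to the method of \cite{HST}: one wrong letter disables all the edges at a vertex, at a cost that does not grow with the mass of the kernel. The main new step is a coupling with a translation-invariant model whose vertices almost never fail.

Several other ingredients come from earlier work. The union bound over prefixes, paid for by a growing frontier, is the strategy of \cite{NTT,GLS}. Lemma \ref{peierls} is an oriented version of the Peierls estimate of \cite{HST}. Like that estimate, it combines a closed cut of least weight with a variant of Karger's contraction algorithm \cite{K}; the authors of \cite{HST} credit this variant to a recent AI-generated proof that $p_c<1$ in isoperimetric dimension greater than one. We pass from finite clusters to growth by closing a small frontier, in the spirit of Pete \cite{P}. Counting sums by triangulation, as in Lemma \ref{iso}, is a known device; see \cite{MR}.

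\section{Main result}

Theorem \ref{main} is an estimate for kernels of finite support, and Theorem \ref{trunc} is its consequence for truncation. Both are reduced to Proposition \ref{aux}, which is proved in Section \ref{aux_proof}.

\subsection{Statement}

Put
$$q=\min\{p,1-p\},\qquad \Theta=-\sum_x\log(1-qp_x),$$
and let $\Theta_K$ be the same sum restricted to $\|x\|\leq K$.

Call a kernel \emph{$\epsilon$-transversal} if $p_b\geq\epsilon$ for some $b$ and if, for every straight line of mass greater than $2$, some $b$ not parallel to that line has $p_b\geq\epsilon$. This holds whenever two linearly independent steps have probability at least $\epsilon$. It also holds for \eqref{gls} and its non-oriented version, whatever the sequence $(p_n)$.

\begin{theorem}\label{main}
For all $p\in(0,1)$, $\epsilon\in(0,1]$ and $\eta\in(0,1)$ there is $C=C(p,\epsilon,\eta)$ with the following property. For every $d\geq2$ and every $\epsilon$-transversal kernel of finite support on $\Z^d$, in both the oriented and the non-oriented model,
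$$e^{-\Theta}\leq\P(W_0\neq\Xi)\leq C\,e^{-(1-\eta)\Theta}.$$
\end{theorem}

\begin{theorem}\label{trunc}
Fix $p\in(0,1)$ and a kernel on $\Z^d$. In either model, $\P^K(W_0=\Xi)\to1$ as $K\to\infty$ if and only if \eqref{diverge} holds and the support of the kernel is not contained in a line through the origin. In that case
$$\P^K(W_0\neq\Xi)=\exp\{-(1+o(1))\Theta_K\}.$$
\end{theorem}

\begin{remark}
For the model \eqref{gls}, Theorem \ref{main} gives
$$\P^K(W_0\neq\Xi)\leq C(p,\epsilon,\eta)\prod_{n\leq K}(1-qp_n)^{1-\eta}$$
for all $d\geq2$, all $K\geq1$ and all sequences $(p_n)$. Thus the theorem of \cite{GLS} holds in dimension two, and the required $K$ depends on the sequence only through its partial sums. Taking the steps $(n,1)$ and the word $(1,1,\dots)$ in Theorem \ref{trunc} removes the extra hypotheses of \cite{AHLV,CL} in the planar oriented model.
\end{remark}

\begin{remark}
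The constant $C$ must depend on $\epsilon$: in \eqref{gls} with $K$ fixed, $\P^K(W_0\neq\Xi)\to1$ as $\epsilon\to0$. We do not know whether Theorem \ref{main} holds with $\eta=0$.
\end{remark}

\subsection{Tools and proof of Theorem \ref{main}}

Unless stated otherwise, the model is oriented and the kernel has finite support $\Delta$ and total mass $\lambda$. The derivative of $-\log(1-u)$ lies between $1$ and $2$ on $[0,1/2]$, so
\begin{equation}\label{theta}
q\lambda\leq\Theta\leq2q\lambda\leq\lambda.
\end{equation}
Our constructions use \emph{coins}. These are generated from auxiliary independent uniform variables, the same for all words. To \emph{thin} an event is to intersect it with the success of a fresh coin, which lowers its conditional probability to any prescribed value.

\subsubsection{The spine}

We first read finitely many letters along one path, using almost all the mass of the kernel. Fix $\eta\in(0,1/6)$, $T\in\N$ and a prefix $\zeta\in\{0,1\}^T$. Fix also a linear form $\phi$ that is injective on $\Z^d$.

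For each sign $\sigma\in\{+,-\}$, list the steps $x\in\Delta$ with $\sigma\phi(x)>0$ in increasing order of $|\phi(x)|$. Let $N^\sigma$ be the shortest initial part of the list with mass at least $\eta\lambda$, or the whole list if there is no such part. Let $R^\sigma$ be the rest. The mass of $N^\sigma$ is at most $\eta\lambda+1$, and it is at least $\eta\lambda$ if $R^\sigma\neq\emptyset$.

Start with $v_0=0$ and $\sigma=+$. Given $v_j$, with $j<T$, test the vertices $z=v_j+x$, $x\in R^\sigma$, in order. The test succeeds if $(v_j,z)$ is open, $X(z)=\zeta_{j+1}$, and a coin of bias $1-\eta$ succeeds. The first successful vertex is $v_{j+1}$. If all tests from some $v_j$ fail, start again from the origin with $\sigma=-$. A completed path $(v_0,\dots,v_T)$ is called a \emph{spine}.

The value of $\sigma\phi$ increases along the tests of each attempt, so no vertex is tested twice. Hence both attempts fail with probability at most
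\begin{align}
T^2\prod_{x\in R^+\cup R^-}\bigl(1-(1-\eta)qp_x\bigr)
&\leq T^2\exp\{-\Theta+2\eta q\lambda+2q(2\eta\lambda+2)\}\notag\\
&\leq e^2T^2e^{-(1-6\eta)\Theta}.\label{spine}
\end{align}

Let $Z$ consist of the origin and all vertices whose test succeeded, so that $|Z|\leq2T+1$. Condition on the outcomes of the tests. The letters outside $Z$ and the untested edges remain independent, and those edges keep their probabilities. Each vertex outside $Z$ shows each letter with probability at least $\eta q$, because its test, if it had one, could have failed through the coin alone.

\subsubsection{Auxiliary result}

Let $V,Z\subset\Z^d$, let $S\subset V\setminus Z$, and give each $v\in S$ an \emph{index} $n(v)\in\{1,\dots,T\}$. We say that $\xi$ is \emph{continued from $S$} if, for some $v\in S$, there is an open self-avoiding path $(v,u_1,u_2,\dots)$ with $u_j\notin V\cup Z$ and $X(u_j)=\xi_{n(v)+j}$ for all $j\geq1$. Throughout the paper,
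$$\Lambda=10^6.$$

\begin{proposition}\label{aux}
Let $q_0\in(0,1/2]$ and $\epsilon\in(0,1]$. There are $L\in\N$, $\rho\in(0,1)$ and $\lambda_0$, depending only on $q_0$ and $\epsilon$, such that every $\epsilon$-transversal kernel of finite support and mass $\lambda\geq\lambda_0$ admits a partition of $\Z^d$ into $L$ classes with the following property.

Let $V$ be a class, let $Z$ be finite, and let $S\subset V\setminus Z$ be a finite set with $|S|\geq\lambda/\rho$ and with indices at most $T$. Suppose that the letters outside $V\cup Z$ and the edges starting outside $Z$ are independent. Suppose also that these edges are open with the probabilities given by the kernel, and that each of these letters takes each value with probability at least $q_0$. Then the probability that some word is not continued from $S$ is at most
$$2^T\,4^{\Lambda|Z|}\,e^{-\lambda}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
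With probability $e^{-\Theta}$, no open edge leads from the origin to a vertex with the rarer letter. This gives the lower bound in both models.

For the upper bound in the oriented model, it suffices to obtain the exponent $1-6\eta$ for each $\eta\in(0,1/6)$. Apply Proposition \ref{aux} with $q_0=\eta q$, and choose $T$ with $T\eta q_0/L\geq8/\rho$. By \eqref{theta} we may assume $\lambda\geq\lambda_0$, at the price of enlarging $C$.

Fix $\zeta\in\{0,1\}^T$, and suppose that a spine with sign $\sigma$ has been built. Call the vertices $z=v_j+x$, with $0\leq j<T$ and $x\in N^\sigma$, \emph{candidates}, and give $z$ the weight $p_x$. The value $\phi(z)$ lies strictly between $\phi(v_j)$ and $\phi(v_{j+1})$. Therefore the candidates are distinct and lie outside $Z$. Their total weight is at least $T\eta\lambda$, so some class $V$ contains candidates of total weight at least $T\eta\lambda/L$.

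Let $S$ be the set of candidates $z=v_j+x\in V$ for which $(v_j,z)$ is open and $X(z)=\zeta_{j+1}$, and put $n(z)=j+1$. These edges have not been tested. Hence $|S|$ is conditionally a sum of independent Bernoulli variables with mean at least $8\lambda/\rho$. By the Chernoff bound, $|S|<\lambda/\rho$ has conditional probability at most $e^{-\lambda}$.

Given the spine tests and $S$, the independence assumptions of Proposition \ref{aux} hold. A word that begins with $\zeta$ and is continued from $S$ is seen from the origin. Summing over $\zeta$ and using \eqref{spine}, we get
$$\P(W_0\neq\Xi)\leq2^T\Bigl(e^2T^2e^{-(1-6\eta)\Theta}+e^{-\lambda}+2^T4^{\Lambda(2T+1)}e^{-\lambda}\Bigr).$$
Since $\lambda\geq\Theta$ and $T$ depends only on $p,\epsilon,\eta$, this is the required bound.

In the non-oriented model, orient every edge towards larger $\phi$. This gives the oriented model with kernel $p_x\1\{\phi(x)>0\}$, which is $\epsilon$-transversal and has $\Theta/2$ in place of $\Theta$. The event that it sees all words from $0$ depends only on the letters in $\{\phi>0\}$ and the edges in $\{\phi\geq0\}$. The opposite orientation gives an independent event of the same probability. Both fail with probability at most $C^2e^{-(1-\eta)\Theta}$.
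\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}]
Suppose that both conditions hold. Two linearly independent steps have positive probability, so there is $\epsilon>0$ for which all sufficiently long truncations are $\epsilon$-transversal. Since $\Theta_K\to\infty$, Theorem \ref{main} gives the stated asymptotics.

If \eqref{diverge} fails, then $\P^K(W_0\neq\Xi)\geq e^{-\Theta}>0$ for all $K$. If the support lies on a line through the origin, then almost surely that line has arbitrarily long runs of zeros on both sides of the origin. So no truncation sees $(1,1,\dots)$ from $0$.
\end{proof}

\subsection{Proof of Proposition \ref{aux}}\label{aux_proof}

We choose a step $b$ with $p_b\geq\epsilon$ and cut the lines in direction $b$ into segments. Each segment contains one \emph{hub} and many \emph{lanes}. A path jumps from a hub to a lane, walks along the lane by steps $b$, and jumps to another hub. The walk lets it land on a vertex of that hub with the correct letter, so hubs almost never fail. Each lane is unlikely to work, but there are many of them. We first describe the resulting model abstractly.

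\subsubsection{The cell model}

Let $\Gamma$ be a countably infinite abelian group, whose elements we call \emph{cells}. Let $J\geq4\Lambda$ be an integer, and let $\alpha_i,\beta_i$, $1\leq i\leq J$, be finitely supported probability measures on $\Gamma$. The following choices are all independent.
\begin{itemize}
\item Each cell is \emph{open} with probability $1-4^{-\Lambda}$, and closed otherwise.
\item Each pair $(k,i)\in\Gamma\times\{1,\dots,J\}$, called a \emph{slot}, picks the \emph{entrance} $g$ with probability $\alpha_i(g)/2$, and no entrance with probability $1/2$. It picks an \emph{exit} in the same way, using $\beta_i$. It is \emph{active} with probability $4\Lambda/J$.
\end{itemize}
An active slot $(k,i)$ with entrance $g$ and exit $g'$ carries an arrow from $k-g$ to $k+g'$. The expected number of arrows from $k$ to $k+g$ is $\Lambda\nu(g)$, where
$$\nu=\frac1J\sum_{i=1}^J\alpha_i*\beta_i.$$
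For $m\geq1$, call $\nu$ \emph{$m$-spread} if $\nu(g)\leq1/m$ for all $g$, and if there is a homomorphism $\pi:\Gamma\to\R^d$ with $\nu(\pi^{-1}(\ell))\leq1/4$ for every line $\ell$ through the origin.

Start from a finite set $S_0\subset\Gamma$. Write $B_t=S_0\cup\dots\cup S_t$, and let $S_{t+1}$ be the set of cells outside $B_t$ that receive an arrow from an open cell of $S_t$. Put
$$\tau=\inf\bigl\{t\geq1:\ |S_t|<\sqrt{m|B_t|}/512\bigr\}.$$

\begin{lemma}\label{growth}
If $\nu$ is $m$-spread and $|S_0|\geq m$, then
$$\sum_{t\geq1}2^{mt}\,P(\tau=t)\leq e^{-\sqrt{m|S_0|}}.$$
\end{lemma}

\subsubsection{The coupling}

Given $b\in\Z^d\setminus\{0\}$, take a basis of $\Z^d$ in which $b=(0,\dots,0,b_d)$, and write $z=(z',z_d)$ with $z'\in\Z^{d-1}$. The next lemma tells us where to cut the lines.

\begin{lemma}\label{form}
For every $L\in\N$ there is $\delta=\delta(L)\in(0,1)$ with the following property. Let $\mu$ be a finitely supported probability measure on $\Z^d$ that gives probability at most $\delta$ to every line parallel to $b$. Then there is a linear form $f$ with $f(b)=1$ such that:
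\begin{enumerate}
\item[(i)] $\mu\{x:\lfloor f(x)\rfloor\equiv r \pmod L\}\geq1/(4L)$ for every $r\in\Z$;
\item[(ii)] if $z$ has law $\mu*\mu$, then $\Phi(z)=(z',\lceil f(z)/L\rceil)$ lies on any given line through the origin with probability at most $1/(64L^2)$.
\end{enumerate}
\end{lemma}

We now fix the constants. Choose $s\in\N$, put $H=2s+2$, and choose $J\in\N$, so that
\begin{equation}\label{constants}
(1-q_0)^s\leq4^{-\Lambda},\qquad 4\Lambda/J\leq(\epsilon q_0)^H.
\end{equation}
Set
$$L=(J+1)H,\qquad\delta=\delta(L),\qquad\rho=\frac{\delta}{4L},\qquad\lambda_0=\max\Bigl\{\frac2{\delta^2},\frac{H+1}\rho\Bigr\},\qquad m=\rho\lambda.$$

Take $b$ with $p_b\geq\epsilon$. If every line parallel to $b$ has mass at most $\delta\lambda$, put $\Delta'=\Delta$. Otherwise, let $\Delta'$ be the part of $\Delta$ on such a line of mass greater than $\delta\lambda\geq2$. In that case, use transversality to replace $b$ by a step with $p_b\geq\epsilon$ that is not parallel to this line.

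In both cases $\Delta'$ has mass at least $\delta\lambda$. Let $\mu$ be the kernel restricted to $\Delta'$ and normalized. It satisfies the assumption of Lemma \ref{form}; in the second case, each line parallel to $b$ has probability at most $1/(\delta\lambda)\leq\delta$. Fix the form $f$ given by that lemma. The classes in Proposition \ref{aux} are
$$V_\theta=\{z\in\Z^d:\lfloor f(z)\rfloor\equiv\theta\pmod L\},\qquad0\leq\theta<L.$$

Fix $V=V_\theta$. Let $\Gamma=(\Z^d/\Z b)\times\Z$, and write $\bar z=z+\Z b$. Since $f(b)=1$, the map $z\mapsto(\bar z,\lfloor f(z)\rfloor)$ is a bijection from $\Z^d$ to $\Gamma$. If
$$\lfloor f(z)\rfloor-\theta=Lj+r,\qquad0\leq r<L,$$
we say that $z$ has \emph{position} $r$ in the cell $(\bar z,j)$. Each cell thus consists of $L$ vertices, joined consecutively by steps $b$. Its \emph{hub} is formed by the positions $0,\dots,s$. Its \emph{$i$-th lane}, for $1\leq i\leq J$, is formed by the positions $iH,\dots,iH+2s+1$. The class $V$ consists of the vertices in position $0$, so $S$ corresponds to a set $S_0$ of $|S|$ cells.

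For $1\leq i\leq J$, let
\begin{align*}
F_i&=\{x\in\Delta':\lfloor f(x)\rfloor\equiv iH \pmod L\},\\
F_i'&=\{y\in\Delta':\lfloor f(y)\rfloor\equiv -iH-s-1 \pmod L\}.
\end{align*}
Define $g(x)=(\bar x,\lfloor f(x)/L\rfloor)$ and $g'(y)=g(y)+(\bar0,1)$. These maps are injective on $F_i$ and $F_i'$, respectively. Since $\lfloor f(z+x)\rfloor-\lfloor f(z)\rfloor-\lfloor f(x)\rfloor\in\{0,1\}$, we have the following two facts.
\begin{itemize}
\item[(G1)] If $v$ is in the hub of $k$ and $x\in F_i$, then $v+x$ is in the cell $k+g(x)$, at a position in $[iH,\,iH+s+1]$.
\item[(G2)] If $y\in F_i'$ and $z$ has position in $[1,s]$ in the cell $k+g'(y)$, then $z-y$ is in the cell $k$, at a position in $[iH+s+1,\,iH+2s+1]$.
\end{itemize}

Let $\alpha_i$ be the image under $g$ of $\mu(\cdot\mid F_i)$, and let $\beta_i$ be the image under $g'$ of $\mu(\cdot\mid F_i')$. By Lemma \ref{form}(i), the sets $F_i$ and $F_i'$ have mass at least $m$. Hence
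\begin{equation}\label{atoms}
\alpha_i(g(x))\leq p_x/m\quad(x\in F_i),\qquad\beta_i(g'(y))\leq p_y/m\quad(y\in F_i').
\end{equation}
In particular, all atoms of $\nu$ are at most $1/m$.

Define $\pi(\bar z,j)=(z',j)$. For $x\in F_i$ and $y\in F_i'$, the number $f(x+y)$ lies in $Lj+[-s-1,-s+1)$, where $j$ is the last coordinate of $g(x)+g'(y)$. Therefore $\pi(g(x)+g'(y))=\Phi(x+y)$. The two conditional measures are at most $4L\mu$, so Lemma \ref{form}(ii) gives
$$\nu(\pi^{-1}(\ell))\leq\frac{(4L)^2}{64L^2}=\frac14$$
for every line $\ell$ through the origin. Thus $\nu$ is $m$-spread.

\begin{lemma}\label{coupling}
Under the assumptions of Proposition \ref{aux}, one can construct from the letters, the edges and the coins, for every word $\xi$, a sequence $(S_t^\xi)_{t\geq0}$ of sets of cells such that:
\begin{enumerate}
\item[(a)] its law is that of $(S_t)_{t\geq0}$ in the cell model, conditioned on an event of probability at least $4^{-\Lambda|Z|}$;
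\item[(b)] $S_0^\xi,\dots,S_t^\xi$ depend on $\xi$ only through its first $T+(H+1)t$ letters;
\item[(c)] if every $S_t^\xi$ is nonempty, then $\xi$ is continued from $S$.
\end{enumerate}
\end{lemma}

We can now finish the proof of Proposition \ref{aux}. Let $\tau^\xi$ be the time $\tau$ for the sequence $(S^\xi_t)$. By (c), a word that is not continued has $\tau^\xi<\infty$. By (b), as $\xi$ ranges over $\Xi$, there are at most $2^{T+(H+1)t}$ different events $\{\tau^\xi=t\}$. We have $H+1\leq m\leq\lambda/\rho\leq|S_0|$. By (a) and Lemma \ref{growth}, the probability that some word is not continued is therefore at most
$$2^T4^{\Lambda|Z|}\sum_{t\geq1}2^{mt}P(\tau=t)\leq2^T4^{\Lambda|Z|}e^{-\sqrt{m|S_0|}}\leq2^T4^{\Lambda|Z|}e^{-\lambda}.$$
This proves the proposition. \qed

\section{Proofs of Lemmas}

Lemma \ref{growth} rests on a Peierls estimate and an isoperimetric inequality, which we prove first.

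Consider an infinite, countable, locally finite oriented graph without loops, together with a countable family of independent slots. Each slot is empty with probability at least $1/2$, and otherwise carries one random edge of the graph. An edge $e$ is \emph{open} if some slot carries it. Its \emph{weight} $w(e)$, assumed finite, is the expected number of slots that carry it. Write $\partial A$ for the total weight of the edges from $A$ to its complement. Write $\mathcal C(A)$ for the set of vertices reachable from $A$ by open oriented paths, including $A$ itself.

\begin{lemma}\label{peierls}
Suppose that the incoming and outgoing weights agree at every vertex. Suppose also that $\partial A\geq\psi(|A|)$ for every finite nonempty $A$, where $\psi$ is nondecreasing and $\psi(n)\geq10^4\sqrt n$. Then, for every finite nonempty $A_0$ and every $n\geq1$,
$$P\bigl(n\leq|\mathcal C(A_0)|<\infty\bigr)\leq e^{-\psi(n)/2}.$$
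\end{lemma}

\begin{proof}
An edge \emph{crosses} $A$ if exactly one of its endpoints is in $A$. Since the weights are balanced, the edges crossing a finite set $A$ have total weight $2\partial A$. Call $A$ \emph{sealed} if no open edge goes from $A$ to its complement.

Fix a finite set $U\supset A_0$. Call $A$ \emph{optimal} if it minimizes $\partial A$ among the sealed sets with $A_0\subset A\subset U$. If $\mathcal C(A_0)\subset U$, then an optimal set exists and contains $\mathcal C(A_0)$. Letting $U$ increase to the whole graph, we see that it suffices to prove
\begin{equation}\label{goal}
\sum_{A:\,|A|\geq n}P(A\text{ is optimal})\leq e^{-\psi(n)/2}.
\end{equation}

\emph{Contraction.} Partition the vertices into two \emph{terminal} blocks, $A_0$ and $U^c$, and the singletons of $U\setminus A_0$. At step $t$, select a smallest nonterminal block $D_t$, breaking ties by a fixed rule. Choose an edge $e_t$ crossing $D_t$, and merge $D_t$ with the block containing the other endpoint of $e_t$. The merged block is terminal if that other block was. Stop when only the two terminal blocks remain.

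We call the sequence $h=(e_t)$ a \emph{history}. Its edges are distinct. With $c_t=2\partial D_t$, the formula
$$Q(h)=\prod_t\frac{w(e_t)}{c_t}$$
defines a probability measure on histories.

For $A_0\subset A\subset U$, let $\mathcal H_A$ be the set of histories in which no edge crosses $A$. In such a history every block lies inside $A$ or inside $A^c$, and the final block containing $A_0$ is $A$. The sets $\mathcal H_A$ are therefore disjoint.

Along $h\in\mathcal H_A$, let $a_t$ be the weight of the edges that cross both $D_t$ and $A$, and let $r_t=c_t-a_t$. Call step $t$ \emph{easy} if $r_t\geq a_t$, and \emph{hard} otherwise. This depends only on $A$ and the preceding steps.

\emph{Hard steps.} Suppose that $A$ is optimal and step $t$ is hard. The set $A'=A\triangle D_t$ lies between $A_0$ and $U$, and
$$2\partial A'=2\partial A-a_t+r_t<2\partial A.$$
So some open edge goes from $A'$ to its complement. Since $A$ is sealed and $D_t$ lies on one side of $A$, this edge crosses $D_t$ and does not cross $A$. It is thus an open edge that may be chosen as $e_t$.

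It follows that
\begin{equation}\label{witness}
\1\{A\text{ optimal}\}\leq\1\{A\text{ sealed}\}\sum_{h\in\mathcal H_A}\ \prod_{t\text{ easy}}\frac{w(e_t)}{r_t}\prod_{t\text{ hard}}\1\{e_t\text{ open}\}.
\end{equation}
Indeed, when $A$ is optimal, the factors at each step sum to at least $1$ over the permitted choices of $e_t$.

For distinct edges $e_1,\dots,e_j$,
$$P(A\text{ sealed and }e_1,\dots,e_j\text{ open})\leq e^{-\partial A}\prod_{l=1}^j2w(e_l).$$
To see this, sum over the distinct slots that carry these edges. None of the remaining slots may carry an edge from $A$ to $A^c$. Imposing this on all slots has probability at most $e^{-\partial A}$, and exempting one slot multiplies that probability by at most $2$. Taking expectations in \eqref{witness} now gives
\begin{equation}\label{ratio}
P(A\text{ optimal})\leq e^{-\partial A}\sum_{h\in\mathcal H_A}Q(h)\prod_{t\text{ easy}}\frac{c_t}{r_t}\prod_{t\text{ hard}}2c_t.
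\end{equation}

\emph{The two products.} Recall that $c_t\geq2\cdot10^4\sqrt{|D_t|}$. At an easy step, $c_t/r_t\leq e^{2a_t/c_t}$. At a hard step, $2c_t\leq e^{\sqrt{c_t}}$ and $c_t<2a_t$. So every factor in the two products is at most $\exp(2a_t/\sqrt{c_t})$.

Each time the block containing a given vertex $v$ is selected, it either becomes terminal or at least doubles in size. Hence
$$\sum_{t:\,v\in D_t}c_t^{-1/2}\leq\sum_{j\geq0}\bigl(2\cdot10^4\cdot2^{j/2}\bigr)^{-1/2}\leq\frac1{16}.$$
Summing over both endpoints of each edge crossing $A$, we obtain
$$\sum_t\frac{2a_t}{\sqrt{c_t}}\leq2\cdot2\partial A\cdot\frac2{16}=\frac{\partial A}2.$$
Thus \eqref{ratio} is at most $e^{-\partial A/2}Q(\mathcal H_A)$. Since the sets $\mathcal H_A$ are disjoint, \eqref{goal} follows.
\end{proof}

\begin{lemma}\label{iso}
If $\nu$ is $m$-spread and $A\subset\Gamma$ has $n\geq1$ elements, then
$$\sum_g\nu(g)\,|(A+g)\setminus A|\geq\frac1{32}\min\{n,\sqrt{mn}\}.$$
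\end{lemma}

\begin{proof}
The function $D(g)=|(A+g)\setminus A|$ is subadditive, and $\sum_g(n-D(g))=n^2$. Hence at most $2n$ elements satisfy $D(g)\leq n/2$. Put
$$h=\bigl\lceil5\sqrt{n/m}\,\bigr\rceil+2,\qquad G=\{g:D(g)\leq n/(2h)\}.$$
Then $0\in G$, and the set $hG$ of sums of $h$ elements of $G$ has at most $2n$ elements.

Suppose that $\nu(G)\geq1/2$. Then $|G|\geq m/2$, and $\pi(G)$ is not contained in any line. After composing $\pi$ with a suitable linear map, we may assume that $\pi(G)$ is a non-collinear subset of $\R^2$. Triangulate its convex hull, using every point of $\pi(G)$ as a vertex. Let $n_u$ be the number of elements of $G$ mapped to $u$.

For a triangle with vertices $u_1,u_2,u_3$, consider the points $j_1u_1+j_2u_2+j_3u_3$, where $j_1,j_2,j_3$ are positive integers with sum $h$. These are $\binom{h-1}2$ distinct points in the interior of the triangle dilated by $h$. Each has at least $\max_ln_{u_l}$ preimages in $hG$, as one sees by varying a single summand.

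The interiors of the dilated triangles are disjoint, and every point of $\pi(G)$ belongs to some triangle. Therefore
$$|hG|\geq\binom{h-1}2\frac{|G|}3>\frac{25n}{2m}\cdot\frac m6>2n,$$
a contradiction. So $\nu(G)<1/2$, and $\sum_g\nu(g)D(g)\geq n/(4h)$. It remains to note that $h\leq8\max\{1,\sqrt{n/m}\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
Split each cell $k$ into two vertices, $(k,0)$ and $(k,1)$. Represent the state of $k$ by $2\Lambda$ new slots, each carrying the edge from $(k,0)$ to $(k,1)$ with probability $1/2$. This edge has weight $\Lambda$ and is open with probability $1-4^{-\Lambda}$. Represent an arrow from $k$ to $k+g$ by the edge from $(k,1)$ to $(k+g,0)$, which has weight $\Lambda\nu(g)$. Every slot is empty with probability at least $1/2$, and every vertex has incoming and outgoing weight $\Lambda$.

For a finite set $A=(E_0\times\{0\})\cup(E_1\times\{1\})$,
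$$\partial A=\Lambda\sum_g\nu(g)\bigl(|E_0\setminus E_1|+|(E_1+g)\setminus E_0|\bigr).$$
The expression in parentheses is at least $|(E_j+g)\setminus E_j|$, for both $j=0$ and $j=1$. One of $E_0,E_1$ has at least $|A|/2$ elements. By Lemma \ref{iso}, we may therefore apply Lemma \ref{peierls} with
$$\psi(n)=\frac\Lambda{64}\min\{n,\sqrt{mn}\}.$$

Consider the event $\{\tau=t,\ |B_t|=n\}$, where necessarily $n\geq m$. The states of the cells in $S_t$ have not been used to determine $S_0,\dots,S_t$. Conditionally on these sets, all cells of $S_t$ are closed with probability
$$4^{-\Lambda|S_t|}\geq e^{-\Lambda\sqrt{mn}/256}=e^{-\psi(n)/4}.$$
If they are, then $\mathcal C(S_0\times\{0\})$ is finite and has at least $n$ vertices. Lemma \ref{peierls} thus gives
$$P(\tau=t,\ |B_t|=n)\leq e^{\psi(n)/4}e^{-\psi(n)/2}\leq e^{-3900\sqrt{mn}}.$$

For $1\leq u<\tau$, we have
$$\sqrt{|B_u|}-\sqrt{|B_{u-1}|}\geq\frac{|S_u|}{2\sqrt{|B_u|}}\geq\frac{\sqrt m}{1024}.$$
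Since $|B_0|\geq m$, the event above is empty unless $t\leq1024\sqrt{n/m}$. Consequently,
$$\sum_{t\geq1}2^{mt}P(\tau=t)\leq\sum_{n\geq|S_0|}2\cdot2^{1024\sqrt{mn}}e^{-3900\sqrt{mn}}\leq e^{-\sqrt{m|S_0|}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{form}]
Let $\omega$ be uniform on $[0,1)^{d-1}$, and put
$$f(z)=z_d/b_d+L\langle\omega,z'\rangle.$$
For every nonzero integer vector $a$, the number $\langle\omega,a\rangle$ is uniform modulo $1$. We show that (i) and (ii) each hold with probability tending to $1$ as $\delta\to0$, uniformly in $d$, $b$ and $\mu$.

For (i), fix a real trigonometric polynomial $\sum_nc_ne^{2\pi\mathrm int/L}$ on $\R/L\Z$ that is bounded above by $\1_{[0,1)}$ and has $c_0\geq1/(2L)$. Such a polynomial exists by uniform approximation of a continuous minorant, and it depends only on $L$. Write $\hat\mu(n)=\sum_x\mu(x)e^{2\pi\mathrm inf(x)/L}$. For every $r$, the probability in (i) is at least
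$$\frac1{2L}-\sum_{n\neq0}|c_n|\,|\hat\mu(n)|.$$
For $n\neq0$, averaging over $\omega$ gives
$$E|\hat\mu(n)|^2\leq\sum_{x,y:\,x'=y'}\mu(x)\mu(y)\leq\delta.$$
Markov's inequality proves the claim for (i).

For (ii), let $z$ and $\tilde z$ be independent of each other and of $\omega$, with law $\mu*\mu$. Let $\kappa(\omega)$ be the conditional probability, given $\omega$, that $\Phi(z)$ and $\Phi(\tilde z)$ are linearly dependent. The probability in (ii) is at most $\sqrt{\kappa(\omega)}$, so it suffices to show that $E\kappa\to0$.

Fix $z$ and $\tilde z$ with $z',\tilde z'\neq0$. Dependence requires $u\Phi(\tilde z)=v\Phi(z)$, where the coprime integers $u\geq1$ and $v\neq0$ are determined by $u\tilde z'=vz'$. Then $u$ divides both $z'$ and $\lceil f(z)/L\rceil$. If $u$ divides $z'$, then $f(z)/L$ is uniform modulo $u$, so the second divisibility has probability $1/u$. The same argument applies to $v$ and $\tilde z$. Thus dependence has probability at most $1/\max\{u,|v|\}$.

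Given $z'$ and $M\in\N$, at most $2M^2$ values of $\tilde z'$ have $\max\{u,|v|\}\leq M$. All atoms of the law of $z'$ are at most $\delta$. Hence
$$E\kappa\leq2\delta+2M^2\delta+1/M,$$
which tends to $0$ with $M=\lceil\delta^{-1/3}\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coupling}]
Identify the slot $(k,i)$ with the $i$-th lane of the cell $k$. Condition the cell model as follows: every slot whose lane meets $Z$ has no entrance, and every cell whose hub meets $Z$ is closed. Each vertex of $Z$ lies in at most one lane or hub, so this event has probability at least $4^{-\Lambda|Z|}$.

Fix $\xi$. We explore the conditioned cell model one question at a time, and use the true configuration to produce the answers. Every open cell that we discover receives an \emph{anchor} $v$ in its hub and an index $n(v)$, meaning that $\xi$ has been read up to its $n(v)$-th letter at $v$. The \emph{record} consists of the questions, the answers, and the anchors with their indices.

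The cells of $S_0$ are discovered at the start. Their anchors are the vertices of $S$, and their states, where not already fixed, are decided by coins. To build generation $t+1$, go through the open cells $k$ of generation $t$ in a fixed order. Let $v$ be the anchor of $k$. For each $i$ and each $x\in F_i$, consider the slot $(k+g(x),i)$. Skip it if its lane meets $Z$ or its entrance is already known. Otherwise proceed as follows.

\medskip
\emph{1. Entrance.} Ask whether the entrance of the slot is $g(x)$. In the cell model, a slot has no entrance with probability $1/2$. So, given the earlier negative answers, a positive answer has probability at most $\alpha_i(g(x))$, which is at most $p_x$ by \eqref{atoms}. Produce the answer by thinning the event that $(v,v+x)$ is open. Continue only if the answer is positive.

\medskip
\emph{2. Activity.} By (G1), the vertex $v+x$ lies in the lane of this slot. Consider the event that the vertices $v+x,v+x+b,\dots$, up to the end of the lane, are joined by open edges and spell $\xi_{n(v)+1},\xi_{n(v)+2},\dots$. By \eqref{constants}, its probability is at least $(\epsilon q_0)^H\geq4\Lambda/J$. Thin it to probability $4\Lambda/J$, and call the slot active if the thinned event occurs. In that case give these vertices the indices $n(v)+1,n(v)+2,\dots$, and continue.

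\medskip
\emph{3. Exit.} Go through those $y\in F_i'$ for which $k'=k+g(x)+g'(y)$ is still undiscovered. Ask whether the exit is $g'(y)$, and stop at the first positive answer. As in Step 1, the required conditional probability is at most $p_y$.

To produce the answer, let $z_1,\dots,z_s$ be the vertices in positions $1,\dots,s$ of $k'$. By (G1) and (G2), each $z_j-y$ received an index $n_j$ in Step 2. Call $j$ a \emph{match} if the hub of $k'$ avoids $Z$ and $X(z_j)=\xi_{n_j+1}$. Let $j^*$ be the first match, or $1$ if there is none. Thin the event that $(z_{j^*}-y,z_{j^*})$ is open.

\medskip
\emph{4. State.} After a positive answer in Step 3, the cell $k'$ is discovered and joins generation $t+1$. If its hub meets $Z$, it is closed. Otherwise, a match exists with conditional probability at least $1-(1-q_0)^s\geq1-4^{-\Lambda}$, as we check below. Thin this event to probability $1-4^{-\Lambda}$, and call $k'$ open if the thinned event occurs. Its anchor is then $z_{j^*}$, with index $n_{j^*}+1$.

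\medskip
We now check the conditional probabilities. Each anchor is processed once, and each lane enters Steps 2 and 3 at most once. The edges in Steps 1, 2 and 3 go, respectively, from a hub to a lane, within a lane, and from a lane to a hub. So no edge and no lane letter is used twice. All these edges start outside $Z$, and all the letters used lie outside $V\cup Z$.

The only variables consulted repeatedly are the letters of an undiscovered hub, in Step 3. There they merely select one of $s$ fresh edges, each open with the same probability $p_y$. The law of the answer therefore does not depend on these letters. The $s$ edges are never used again, and $j^*$ does not enter the record before Step 4.

By induction, given the record, the letters of the hubs that have not yet passed Step 4 keep their initial laws. They are also independent of one another and of all unused variables. The indices $n_j$ are determined by the record, so this justifies the bound in Step 4. Every answer thus has the same conditional law as in the conditioned cell model, which proves (a).

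Each generation increases the indices by at most $H+1$, which proves (b). Finally, the vertices that receive an index form a forest of open edges rooted at $S$, because each lane and each hub is entered at most once. Apart from its roots, this forest avoids $V\cup Z$, and its branches spell the appropriate letters of $\xi$. If every generation is nonempty, the forest is infinite. It is locally finite and has finitely many roots, so it contains an infinite branch. This proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLV} Alves C.T.M., Hil\'ario M.R., de Lima B.N.B. and Valesin D.: A note on truncated long-range percolation with heavy tails on oriented graphs, arXiv:1709.09757.

\bibitem{B} B\"aumler J.: Truncation of long-range percolation with non-summable interactions in dimensions $d\geq3$, arXiv:2410.00303.

\bibitem{BK} Benjamini I. and Kesten H.: Percolation of arbitrary words in $\{0,1\}^{\N}$, \emph{Ann. Probab.}, {\bf 23}, (1995), 1024--1060.

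\bibitem{CL} Campos A.M. and de Lima B.N.B.: Truncation of long-range percolation models with square non-summable interactions, arXiv:2009.13671.

\bibitem{ELV} van Enter A.C.D., de Lima B.N.B. and Valesin D.: Truncated long-range percolation on oriented graphs, \emph{J. Stat. Phys.}, {\bf 164}, (2016), 166--173.

\bibitem{FL} Friedli S. and de Lima B.N.B.: On the truncation of systems with non-summable interactions, \emph{J. Stat. Phys.}, {\bf 122}, (2006), 1215--1236.

\bibitem{GLS} Gomes P.A., Lima O. and Silva R.W.C.: Percolation of words on the hypercubic lattice with one-dimensional long-range interactions, arXiv:2202.13190.

\bibitem{GLS2} Gomes P.A., Lima O. and Silva R.W.C.: Truncated long-range percolation of words on the square lattice, arXiv:2412.19379.

\bibitem{HST} Hartarsky I., Severo F. and Teixeira A.: Weighted isoperimetry implies percolation, arXiv:2609.07768.

\bibitem{K} Karger D.R.: Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm, \emph{Proc. 4th ACM--SIAM Symposium on Discrete Algorithms}, (1993), 21--30.

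\bibitem{KSZ} Kesten H., Sidoravicius V. and Zhang Y.: Percolation of arbitrary words on the close-packed graph of $\Z^2$, \emph{Electron. J. Probab.}, {\bf 6}, (2001), 1--27.

\bibitem{LSS} de Lima B.N.B., Sanchis R. and Silva R.W.C.: Percolation of words on $\Z^d$ with long-range connections, \emph{J. Appl. Probab.}, {\bf 48}, (2011), 1152--1162.

\bibitem{MR} Matolcsi M. and Ruzsa I.Z.: Sumsets and the convex hull, in \emph{Additive Number Theory}, Springer, (2010), 221--227.

\bibitem{NTT} Nolin P., Tassion V. and Teixeira A.: No exceptional words for Bernoulli percolation, arXiv:1911.04816.

\bibitem{P} Pete G.: A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster repulsion, \emph{Electron. Commun. Probab.}, {\bf 13}, (2008), 377--392.

\bibitem{SSV} Sidoravicius V., Surgailis D. and Vares M.E.: On the truncated anisotropic long-range percolation on $\Z^2$, \emph{Stochastic Process. Appl.}, {\bf 81}, (1999), 337--349.

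\end{thebibliography}
\end{document}
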